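\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}
\title{The Persistence of Branching at the Critical Point of Random Potts Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The {\it froth} model describes a Potts interface as a directed path that can open into bubbles. Numerical iteration on the diamond lattice has indicated that random bonds make bubbles marginally irrelevant at criticality, leaving a linear interface with the Ising exponent $\mu=1$. We prove that this is not so. For every $q\geq3$, at any temperature, and for bounded randomness of any strength, the critical loop probability stays above a {\it universal positive constant}. The interface is fractal, and its tension vanishes with $\mu<1$. We also prove that the critical flow is towards zero temperature, with a single energy scale.
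\end{abstract}
\maketitle

Quenched impurities can alter the exponents of a continuous transition~\cite{Harris}, and in two dimensions they round a discontinuous one~\cite{Rounding}. Random bond Potts models are therefore candidates for a whole family of critical points, labeled by the number of states $q$. Early simulations found Ising exponents instead~\cite{Chen}. The magnetic exponent was later seen to vary with $q$, but the thermal exponent remained close to its Ising value~\cite{CJ}. Here we show that a mechanism proposed to explain Ising behavior fails in the model for which it was formulated.

The mechanism is due to Kardar, Stella, Sartoni, and Derrida~\cite{KSSD}, who introduced the froth model on the diamond hierarchical lattice (DHL). Their numerical iterations indicated a critical point at zero temperature, where the probability of a loop at the $n^{\rm th}$ generation decays as $0.060/n$. The interface would then be linear, with Widom exponent $\mu=1$, up to logarithms. Sartoni and Stella reported the same behavior on the diluted DHL, except at the percolation threshold, where they found a fractal interface~\cite{Dilute}. They also found numerical evidence for branching at all scales in a related two dimensional model with dangling ends~\cite{Dangling}. Cardy gave a dimensional argument that branching is marginal for a directed polymer in the plane~\cite{Cardy}. We are not aware of any rigorous result on the random critical point. We shall prove that on the DHL itself, with no dilution, loops occur at every scale.

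Generation $0$ of the DHL is a single bond. Generation $n+1$ consists of two parallel branches, each made of two {\it blocks} of generation $n$ in series. Generation $n$ thus has length $L=2^n$ and $4^n$ bonds. The interface crosses one branch, or crosses both and encloses a bubble in one of $q-2$ colors, so that~\cite{KSSD}
\begin{equation}\label{Z}
Z_{n+1}=Z_n(1)Z_n(2)+Z_n(3)Z_n(4)+(q-2)Z_n(1)Z_n(2)Z_n(3)Z_n(4).
\end{equation}
We work with minus the free energy, $X_n=T\ln Z_n$. In terms of $A=X_n(1)+X_n(2)$ and $B=X_n(3)+X_n(4)$,
\begin{equation}\label{X}
X_{n+1}=\begin{cases}T\ln\left[e^{A/T}+e^{B/T}+(q-2)e^{(A+B)/T}\right],&T>0,\\ \max\{A,B,A+B\},&T=0.\end{cases}
\end{equation}
Throughout, $q\geq3$, and the bond variables $X_0=-2J$ are independent and identically distributed, not constant, and confined to an interval of length $D$. At $T=0$ we also assume $\Pr(X_0>0)>0$, since otherwise no bubble lowers the energy. The binary distributions of ref.~\cite{KSSD} are included.

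Let $\pi_A$ and $\pi_B$ be the thermal probabilities that the respective branches are used, and $\ell$ the probability that both are. At $T=0$ we use both if $A>0$ and $B>0$. Otherwise we use the one with the larger value, settling ties by a fair coin. At every temperature $\pi_A$ is nondecreasing in $A$, $\ell$ is nondecreasing in $A$ and $B$, and $\pi_A+\pi_B=1+\ell$. The {\it loop probability} is $P_n=\E\,\ell$, where $\E$ is the average over disorder. The {\it mass} $M_n$ is the thermal average of the number of bonds used.

Denote the mean and variance of $X_n$ by $m_n$ and $\sigma_n^2$. Since $X_{n+1}\geq\max\{A,B,A+B\}$,
\begin{equation}\label{mean}
m_{n+1}\geq2m_n+\tfrac12\E|A-B|,\qquad m_{n+1}\geq4m_n .
\end{equation}
If some $m_n$ is positive, the mean grows as $L^2$ and the system is a dense foam. Otherwise $m_n/L$ increases to a limit $-f_s\leq0$, which defines the interfacial tension. The system is {\it critical} if $f_s=0$.

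We call a constant {\it absolute} if it is independent of $q$, $T$, and the bond distribution. Our results are that, at any critical point and for all sufficiently large $n$,
\begin{gather}
P_n\geq P_*,\label{R1}\\
L^{\omega_-}\leq\sigma_n\leq L^{\omega_+},\qquad \sigma_n/K\leq-m_n\leq K\sigma_n,\label{R2}
\end{gather}
with absolute constants $P_*>0$, $K$, and $0<\omega_-<\omega_+<1$. For an absolute $\delta>0$,
\begin{equation}\label{R3}
\Pr\left(M_n\geq L^{1+\delta}\right)\to1\qquad(n\to\infty).
\end{equation}
Finally, let the transition be driven by a parameter $u$, which may be a uniform shift of $X_0$, the concentration of the larger value in a binary distribution, or the temperature (if $T_c>0$). Provided the above assumptions hold at the edge $u_c$ of the foam phase, this edge is the only critical point, and slightly below it
\begin{equation}\label{R4}
(u_c-u)^{\mu_+}\leq f_s(u)\leq(u_c-u)^{\mu_-},\qquad 0<\mu_-<\mu_+<1,
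\end{equation}
with absolute $\mu_\pm$. By contrast, for $q=2$ a shift $u$ adds exactly $uL$ to $X_n$, and $\mu=1$.

The proof rests on an alternative. If loops are likely at some generation, they increase the mass, and with it the fluctuations of the energy. If they are unlikely, the energy scale grows for more elementary reasons. The resulting growth keeps rare samples under control. An interface with few loops and no important rare samples must then have a positive tension.

We begin with two upper bounds. Write $x^\pm=\max(\pm x,0)$ and $\tau=T\ln q$. Generation $n+k$ can be viewed as a DHL of $k$ generations whose $N=4^k$ bonds $e$ are blocks, carrying independent copies $x_e$ of $X_n$. Every interface contains a directed path, and by eq.~(\ref{Z}) there are at most $q^N$ colored interfaces. Therefore
\begin{equation}\label{U}
X_{n+k}\leq Y+\sum_ex_e^++N\tau,\qquad Y=-\min_{\rm paths}\sum_{e\in\rm path}x_e^-\leq0 .
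\end{equation}
The second bound uses fractional moments, as is customary for directed polymers~\cite{Fractional}. For $0<t<1/(2\tau)$ we have $tT<1$ and $(q-2)^{tT}<2$, so $z_n=\E e^{tX_n}$ obeys $z_{n+1}\leq2z_n^2+2z_n^4$. Once $z_n<2/5$, this gives $2.32\,z_{n+k}\leq0.928^{2^k}$. As $tm_n\leq\ln z_n$, the tension is then positive. Thus a critical system satisfies
\begin{equation}\label{C}
m_n\leq0,\qquad \E e^{tX_n}\geq\tfrac25\qquad\text{for all $n$ and }0<t<1/(2\tau).
\end{equation}
These are the only consequences of criticality that we use.

We next relate the mass to the loop probability. Let $\pi_e$ be the thermal probability that block $e$ is used, and $M=\sum_e\pi_e$. For any bounded, nonnegative, nondecreasing function $\phi$,
\begin{equation}\label{mass}
\E[\phi(X_{n+k})M]\geq2^k\,\Pi_{n,k}\,\E\phi(X_{n+k}),\qquad \Pi_{n,k}=\prod_{j=n}^{n+k-1}(1+P_j).
\end{equation}
This is trivial for $k=0$. In the step from $k$ to $k+1$ we have $M=\pi_A[M(1)+M(2)]+\pi_B[M(3)+M(4)]$. With the other three parts held fixed, $\phi(X_{n+k+1})\pi_A$ is a nonnegative, nondecreasing function of $X_{n+k}(1)$, to which the induction hypothesis applies. Adding the four terms gives
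\[
\E[\phi M]\geq2^{k+1}\Pi_{n,k}\,\E[\phi\,(1+\ell)].
\]
Both $\phi$ and $\ell$ are nondecreasing in the independent variables $A$ and $B$. Such functions are positively correlated~\cite{TEHarris}, so $\E[\phi\,\ell]\geq P_{n+k}\E\phi$, which completes the induction. With $\phi=1$, eq.~(\ref{mass}) turns the phenomenological equation for the mass in ref.~\cite{KSSD} into a lower bound.

The width $\sigma_n$ is awkward to follow directly, as it may be dominated by costly samples that the interface simply avoids. We use instead the {\it energy scale}
\begin{equation}\label{S}
S_n=\max\{\|X_n^+\|,y_n\},\qquad y_n=\inf\{y>0:\E e^{-X_n^-/y}\geq\tfrac13\},
\end{equation}
where $\|\cdot\|$ is the root mean square. The definition implies
\begin{equation}\label{bulk}
\Pr(X_n\geq-4S_n)\geq\tfrac13-e^{-4}>0.3 .
\end{equation}
If $y_n>0$, then $\E e^{-X_n^-/y_n}=1/3$. The variable $Y$ in eq.~(\ref{U}) is built by iterating $\max\{A,B\}$, and each step maps $z=\E e^{Y/y_n}$ to at most $2z^2$. Hence
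\begin{equation}\label{Y}
\E e^{Y/y_n}\leq\tfrac12\left(\tfrac23\right)^{2^k}.
\end{equation}

A larger mass forces larger fluctuations. The precise statement, valid for every $a>0$, is
\begin{equation}\label{fluct}
S_{n+k}\geq\frac{a}{20}\sqrt{\Pr(X_n>a)}\;\Pi_{n,k}.
\end{equation}
Its derivation follows the idea behind standard fluctuation bounds for random systems~\cite{Fluct}. Abbreviate $X=X_{n+k}$ and $S=S_{n+k}$. Let $\Psi=(X+4S)^+$, and let $\phi$ be the indicator of $X\geq-4S$. The functions
\[
W(x)=\E[\Psi\mid x_e=x],\qquad w(x)=\E[\phi\,\pi_e\mid x_e=x]
\]
are independent of $e$ by symmetry. Now $X$ is convex and nondecreasing in $x_e$, with slope $\pi_e$ (a subgradient if $T=0$). Thus $W$ is nondecreasing, and $W(a)-W(x)\geq(a-x)w(x)$. The $N$ variables $W(x_e)-\E W$ are mutually orthogonal projections of $\Psi$, so
\begin{equation}\label{Bessel}
N\Var W\leq\E\Psi^2\leq(5S)^2 .
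\end{equation}
With $p=\Pr(x_e>a)$, the Schwarz inequality gives
\[
\sqrt{p\Var W}\geq\E\big[(1_{x_e>a}-p)(W(x_e)-W(a))\big]\geq p\,\E\big[(a-x_e)^+w(x_e)\big].
\]
The thermal average $\sum_e\pi_ex_e$ cannot exceed its maximum over interfaces, which is at most $X$. By eqs.~(\ref{mass}) and (\ref{bulk}),
\[
N\,\E[(a-x_e)w(x_e)]\geq\E[\phi\,(aM-X)]\geq0.3\,a\,2^k\Pi_{n,k}-S .
\]
Together these give $5S\geq0.3\,a\sqrt p\,\Pi_{n,k}-S$, which is eq.~(\ref{fluct}).

A variant of this argument shows that {\it temperature is irrelevant}. For $T>0$, take the blocks to be the original bonds, and use $\Psi=(X+4S+D)^+$ with the same $\phi$. Moving one $x_e$ within its interval changes $X$ by at most $D$, and $\pi_e$ by at most a factor $e^{D/T}$. Throughout the interval, therefore,
\[
W'(x)\geq e^{-D/T}\,\E[\phi\,\pi_e]\geq0.3\,e^{-D/T}2^{-k}\Pi_{0,k}.
\]
Since $\Var W\geq\sigma_0^2\inf(W')^2$, the first inequality in eq.~(\ref{Bessel}) yields
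\[
5S_k+D\geq0.3\,\sigma_0e^{-D/T}\Pi_{0,k}.
\]
Suppose that $S_k\leq R$ for infinitely many $k$. For those $k$, eq.~(\ref{bulk}) gives $P_k\geq0.3^4/(1+2e^{8R/T})$. The right hand side above then diverges, a contradiction. Hence $S_k\to\infty$. At $T=0$ we have $\tau=0$, and $S_n>0$ because all bonds may be positive. In both cases $\tau/S_n\to0$.

We can now set up the alternative. Fix $\epsilon=10^{-7}$, and take $n_0$ such that $S_n>0$ and $\tau\leq\epsilon S_n$ for $n\geq n_0$. Call a generation $n\geq n_0$ {\it branching} if $\Pr(X_n>\epsilon S_n)>\epsilon$. Since $\ell\geq1/3$ whenever $A$ and $B$ are positive,
\begin{equation}\label{P}
P_n\geq\tfrac13\Pr(X_n>0)^4 .
\end{equation}
A branching generation thus has $P_n\geq\rho=\epsilon^4/3$. By eq.~(\ref{fluct}) it also has $S_{n+k}\geq\gamma S_n\Pi_{n,k}$ for all $k$, with $\gamma=\epsilon^{3/2}/20$.

A generation that is not branching has $S_{n+1}\geq1.05\,S_n$. To see this, choose units in which $S_n=1$, and suppose first that $\|X_n^+\|=1$. Values in $(0,200]$ contribute at most $\epsilon^2+200^2\epsilon<0.005$ to the mean square. We have $(X_{n+1}^+)^2\geq(A^+)^2+(B^+)^2$. In each branch, keep only the two disjoint events in which one block exceeds $200$ and the other lies in $[-4,200]$. By eq.~(\ref{bulk}),
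\[
\|X_{n+1}^+\|^2\geq4\,(0.3-\epsilon)(0.98)^2(0.995)>1.05^2 .
\]
Suppose instead that $y_n=1$. With probability at least $1-4\epsilon$ no block exceeds $\epsilon$, and then $X_{n+1}\leq Y+8\epsilon$ by eq.~(\ref{U}). Equation~(\ref{Y}) gives
\[
\E e^{-X_{n+1}^-}\leq4\epsilon+\tfrac29e^{8\epsilon}<\tfrac14 .
\]
By Jensen's inequality $\E e^{-X_{n+1}^-/1.05}\leq4^{-1/1.05}<1/3$, so $y_{n+1}\geq1.05$.

Let $r$ of the generations $n,\dots,n+k-1$ be branching. The scale does not decrease before the first of them, and applying eq.~(\ref{fluct}) there gives $S_{n+k}\geq\gamma(1+\rho)^rS_n$. Proceeding one step at a time gives instead $S_{n+k}\geq\gamma^r1.05^{k-r}S_n$. Choose $\theta>0$ so small that $\gamma^\theta1.05^{1-\theta}>1$. Using the first bound if $r\geq\theta k$, and the second otherwise, we obtain
\begin{equation}\label{growth}
S_{n+k}\geq\gamma\Lambda^{2k}S_n\qquad(n\geq n_0,\ k\geq0),
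\end{equation}
with an absolute $\Lambda>1$.

This growth controls the rare samples with large positive $X_n$. Define a smoothed scale by $s_{n_0}=\max\{S_{n_0},\sup X_{n_0}\}$ and $s_{n+1}=\max\{\Lambda s_n,S_{n+1}\}$. By eq.~(\ref{growth}), $s_n\leq S_n/\gamma$ for large $n$. Since $\Lambda>1$, there is an absolute $C_0$ with
\[
e^{x/\Lambda}\leq1+C_0x+\tfrac1{10}(e^x-1)\qquad(x\geq0).
\]
Take $0<\eta<1/2$ such that $e^\eta(1.1+C_0\eta)^4\leq2$. The bound $\E e^{\eta X_n^+/s_n}\leq2$ holds at $n_0$. If it holds at $n$, then eq.~(\ref{U}), with $\E X_n^+\leq s_n$ and $4\tau\leq s_{n+1}$, gives
\[
\E e^{\eta X_{n+1}^+/s_{n+1}}\leq e^\eta\left(\E e^{\eta X_n^+/(\Lambda s_n)}\right)^4\leq e^\eta(1.1+C_0\eta)^4\leq2 .
\]
Thus, with $\kappa=\eta\gamma$ and for all large $n$,
\begin{equation}\label{tail}
\E e^{\kappa X_n^+/S_n}\leq2 .
\end{equation}

So far we have not used criticality. We now show that it implies, for an absolute $\alpha>0$ and all large $n$,
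\begin{equation}\label{key}
\Pr(X_n>\alpha S_n)>\alpha .
\end{equation}
Set $S_n=1$ again, and suppose that $\Pr(X_n>\alpha)\leq\alpha$. Equation~(\ref{tail}) bounds the fourth moment of $X_n^+$ by $48/\kappa^4$. Hence $\|X_n^+\|^2\leq\alpha^2+7\sqrt\alpha/\kappa^2<1$ for small $\alpha$, and so $y_n=1$. Put $t=\kappa/2$ and apply eq.~(\ref{U}). On the event that none of the $N=4^k$ blocks exceeds $\alpha$, use eq.~(\ref{Y}) and Jensen's inequality. On its complement, which has probability at most $N\alpha$, use eq.~(\ref{tail}) and the Schwarz inequality. The result is
\[
\E e^{tX_{n+k}}\leq e^{N(\alpha+\tau)}\left[\left(\tfrac23\right)^{t2^k}+\sqrt{N\alpha\,2^N}\right].
\]
First fix $k$ so that the first term in brackets is below $1/10$. Then fix $\alpha$ so that the second is also below $1/10$, and $N\alpha<1/4$. Both choices are absolute. For large $n$ we have $N\tau<1/4$ in these units, so $t<1/(2\tau)$ and the bound is below $e^{1/2}/5<2/5$. This contradicts eq.~(\ref{C}). Equation~(\ref{key}) follows, and by eq.~(\ref{P}) so does eq.~(\ref{R1}), with $P_*=\alpha^4/3$. {\it The critical loop probability does not vanish.}

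To prove eq.~(\ref{R2}) we must also control the negative tail. From eqs.~(\ref{key}) and (\ref{U}),
\[
S_{n+1}\leq\alpha^{-3/2}\|X_{n+1}^+\|\leq5\alpha^{-3/2}S_n
\]
for large $n$. Call a block {\it closed} if $x_e<-a$, and suppose that this has probability $b>0.385$. The probability that every path meets a closed block evolves by the percolation map $b\to(2b-b^2)^2$~\cite{Dilute}. Its only fixed point in $(0,1)$ is the unstable one at $(3-\sqrt5)/2<0.385$, so the probability exceeds $0.9$ after an absolute number $k$ of steps. By Markov's inequality, $\sum_ex_e^+\leq10NS_n$ with probability at least $0.9$. Equation~(\ref{U}) then gives $X_{n+k}<-a+11NS_n$ with probability at least $0.8$. Comparison with eq.~(\ref{bulk}) forces $a<11NS_n+4S_{n+k}$. There is thus an absolute $C_1$ such that, from some generation $n_1\geq n_0$ on,
\[
b_n=\Pr(X_n<-C_1S_n)\leq0.385 .
\]

Now set $R_{n_1}=\sup X_{n_1}^-$ and $R_{n+1}=R_n+C_1S_n$. We claim that $\Pr(X_n<-R_n)\leq0.04$. Indeed, $A<-R_{n+1}$ requires either that both blocks lie below $-C_1S_n$, or that one does not and the other lies below $-R_n$. By induction, this has probability at most $b_n^2+0.08(1-b_n)<0.2$. Since $X_{n+1}\geq\max\{A,B\}$, the claim follows on squaring. Likewise $\Pr(X_{n+1}<-2x)\leq4\Pr(X_n<-x)^2$, and iterating from generation $n-k$ gives
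\[
\Pr(X_n<-2^kR_n)\leq0.16^{2^k}.
\]
(For $k>n-n_1$ the probability is zero.) By eq.~(\ref{growth}), $R_n$ is eventually at most an absolute multiple of $S_n$. Hence $\|X_n\|\leq C_2S_n$ for large $n$, with $C_2$ absolute.

In the other direction, eq.~(\ref{key}) and $m_n\leq0$ give $\sigma_n\geq\alpha^{3/2}S_n$, as well as
\[
\tfrac12\E|A-B|\geq\tfrac12\E|A-2m_n|\geq\tfrac12\E A^+\geq\alpha^3S_n .
\]
Equation~(\ref{mean}) now reads
\begin{equation}\label{upper}
0\leq|m_{n+1}|\leq2|m_n|-\alpha^3S_n\leq(2-\alpha^3/C_2)|m_n| .
\end{equation}
In particular $|m_n|\geq\alpha^3S_n/2$. Thus $|m_n|$, $\sigma_n$, and $S_n$ agree up to absolute factors, and eqs.~(\ref{growth}) and (\ref{upper}) prove eq.~(\ref{R2}). We may take $\omega_+\geq1/2$. Note that we have also shown that eq.~(\ref{C}) by itself implies $f_s=0$.

We turn to the vanishing of the tension. Below, $c$ and $C$ are positive constants that need not be absolute. Each of the three choices of $u$ increases $X_n$, with the obvious coupling of the bonds in the case of concentration. The foam phase is therefore an open interval $u>u_c$. Equation~(\ref{C}) holds at $u_c$: the first inequality by continuity, and the second because a violation would persist slightly above $u_c$ and give $f_s>0$ there. Hence $u_c$ is critical. Near any critical point, which we again denote by $u_c$, we have for $n\geq1$
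\begin{equation}\label{param}
\E|X_n(u)-X_n(u')|\leq C4^n|u-u'|,\qquad \frac{dm_n}{du}\geq c\,\E M_n\quad(u\leq u_c).
\end{equation}
For a shift this is immediate, since $dX_n/du=M_n$ almost everywhere. For the temperature, $dX_n/dT$ is the entropy, which is at most $4^n\ln q$. It is at least the entropy that remains once we specify which cells of generation $1$ are used. Each used cell contributes at least a positive constant to the latter, and contains at most four bonds.

For the concentration, let the two values be $x_1<x_2$. A bond changes with probability $|u-u'|$, which gives the first bound. For the second, $dm_n/du=4^n[W(x_2)-W(x_1)]$, where now $W(x)=\E[X_n\mid x_e=x]$. At $T>0$ this is at least $(x_2-x_1)e^{-D/T}\E M_n$, by our earlier bound on the variation of $\pi_e$. At $T=0$, convexity shows that it is at least
\[
\E\sum_e\pi_e(x_2-x_e)=x_2\E M_n-m_n\geq x_2\E M_n,
\]
and $x_2>0$ by assumption.

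Let $\Delta=u_c-u$ be small and positive. Combine eq.~(\ref{key}) with the first bound in eq.~(\ref{param}) and Markov's inequality. As $S_j\to\infty$, we find $\Pr(X_j>0)\geq\alpha/2$ on the whole interval $[u,u_c]$, for all $j$ between $C$ and $\log_4(1/\Delta)-C$. Each of these generations has $P_j\geq\alpha^4/48$. For large $n$, eq.~(\ref{mass}) then gives $\E M_n/L\geq c\Delta^{-\zeta}$ on the interval, with $\zeta=\log_4(1+\alpha^4/48)$. Integrating eq.~(\ref{param}) and letting $n\to\infty$ yields
\begin{equation}\label{fs}
f_s(u)\geq c\,\Delta^{1-\zeta}.
\end{equation}
The tension is thus positive at all smaller $u$, so the critical point is unique. For the opposite bound,
\[
f_s(u)\leq-m_n(u)/L\leq C\left(L^{\omega_+-1}+L\Delta\right)
\]
for every $n$. Taking $L$ of order $\Delta^{-1/(2-\omega_+)}$ proves eq.~(\ref{R4}), for any $\mu_+>1-\zeta$ and $\mu_-<(1-\omega_+)/(2-\omega_+)$.

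Equations~(\ref{R1}) and (\ref{mass}) already show that the {\it mean} critical mass grows faster than $L$ by a power. To see that this is true of typical samples, lower every bond variable by $h=L^{\omega_+-1}$, and mark the resulting quantities with a tilde. Convexity in the shift gives
\[
hM_n\geq X_n-\tilde X_n\geq h\tilde M_n ,
\]
and hence $\E\tilde M_n\leq|\tilde m_n|/h$. By eq.~(\ref{fs}), $|\tilde m_n|\geq L\tilde f_s\geq cL^{\omega_+}h^{-\zeta}$. The Efron--Stein inequality~\cite{BLM} bounds a variance by the sum, over independent inputs, of the mean square of the positive part of the decrease caused by resampling that input. Here the decrease is at most $D\tilde\pi_e$, so
\[
\frac{\Var\tilde X_n}{\tilde m_n^2}\leq\frac{D^2\,\E\tilde M_n}{\tilde m_n^2}\leq\frac{D^2}{h|\tilde m_n|}\leq Ch^\zeta L^{1-2\omega_+}\to0 .
\]
Also $\|X_n\|\leq CL^{\omega_+}\ll|\tilde m_n|$. With probability tending to one, then, $M_n\geq|\tilde m_n|/(2h)\geq cLh^{-\zeta}$. This is eq.~(\ref{R3}) for any $\delta<\zeta(1-\omega_+)$. At $T=0$ the inequality $hM_n\geq X_n-\tilde X_n$ holds for {\it every} ground state, so the conclusion does not depend on how ties are settled.

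Why was a marginal decay seen numerically? A rough estimate, which is not part of the proof, suggests that the limiting loop probability is simply small. Treat $X_n$ as Gaussian, let $m_n$ and $\sigma_n$ grow as $L^{0.30}$ like the width for directed paths~\cite{DG}, and take the first inequality in eq.~(\ref{mean}) as an equality. Then $m_n\approx-1.04\,\sigma_n$, and $P_n=\Pr(A>0)^2\approx0.005$. The fit $0.060/n$ reaches this value only at $n=12$, and iterations typically stopped at $n=20$. Such a plateau is easily missed, as any error in $u_c$ is amplified at each step. The direct estimate $\mu=0.91\pm0.04$ of ref.~\cite{KSSD} was in fact on the correct side of $1$.

Part of the earlier picture is confirmed by our analysis. The distributions of $X_n/S_n$ are tight, and cannot collapse to a point. The two lines of eq.~(\ref{X}) differ by at most $\tau$, which is negligible compared to $S_n$. Every limit of the rescaled critical flow is therefore a nontrivial orbit of the $T=0$ recursion, in which $q$ does not appear. We have not shown that the flow converges to a unique fixed distribution, so the exponents are bounded rather than determined, and their exact independence of $q$ remains open. Our constants are also far too small to serve as estimates. The proof does not cover the square lattice, or the hierarchical lattice with an added diagonal. Nor does it concern the full Potts model on the DHL, whose random ferromagnetic transition is found numerically to have a finite temperature fixed point~\cite{IT}.

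In summary, we have analyzed the random froth model on the DHL for all $q\geq3$ and all temperatures. Its transition is continuous, and is governed by zero temperature, with a single energy scale that grows as a power of the length. Loops appear at all large scales with a probability bounded below by an absolute constant. The critical interface is consequently fractal, and its Widom exponent is separated from the Ising value by a gap that is uniform in $q$ and in the disorder.

\end{document}
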